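\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tB}{\widetilde B}

\title{The lifting-extension problem\\ via equations in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y\to B$ be an equivariant map of finite simply connected simplicial sets
with a $d$-connected homotopy fibre. \v{C}adek, Kr\v{c}\'al and
Vok\v{r}\'{\i}nek proved that, for fixed $d$, the associated lifting-extension
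problems with a free domain of dimension at most $2d+1$ are decidable in
polynomial time, and that the group of homotopy classes of solutions is
computable in polynomial time up to dimension $2d$.

We give a short proof that uses neither Postnikov towers nor effective homology.
We approximate $Y\to B$ by an explicit fibration whose diagonals, if there are
any, form a coset in a finitely generated nilpotent group. This coset is found
by solving $4^d$ systems of linear equations over the integers.
\end{abstract}

\section{Introduction}

The existence of an equivariant map, of an extension and of a section are all
questions about a diagonal in a commutative square. \v{C}adek, Kr\v{c}\'al and
Vok\v{r}\'{\i}nek \cite{CKV} showed that such questions can be answered in
polynomial time in the stable range. The purpose of this paper is to prove their
theorem in a simpler way. We first recall the problem and the theorem and then
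compare our argument with the earlier ones.

\subsection*{Lifting-extension problem}

Let $G$ be a finite group. Consider a commutative square of $G$-simplicial sets
and equivariant maps
\begin{equation}\label{e:square}
\vcenter{\xymatrix@C=40pt{
A \ar[r]^-f \ar[d]_-\iota & Y \ar[d]^-\psi \\
X \ar[r]_-g \ar@{-->}[ru]^-\ell & B
}}
\end{equation}
in which $\iota$ is an inclusion and $G$ acts freely on $X$. A \emph{diagonal}
is an equivariant simplicial map $\ell$ with $\ell\iota=f$ and $\psi\ell=g$. If
$\psi$ is a Kan fibration, $[X,Y]^A_B$ denotes the set of diagonals modulo
equivariant homotopies over $B$ and relative to $A$. In general, one factors
$\psi$ equivariantly into a weak equivalence $Y\to Y'$ and a Kan fibration
$Y'\to B$, and puts $[X,Y]^A_B=[X,Y']^A_B$. As usual, this set is independent of
the factorization and functorial in $Y$. The problem \emph{has a solution} if
the set is non-empty.

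\subsection*{Main theorem}

Finite simplicial sets, actions and maps are given by tables of their values on
non-degenerate simplices. The connectivity assumptions below are promised by the
input and are not tested.

\begin{theorem}\label{t:main}
Let $d\geq1$ and let a square \eqref{e:square} of finite simplicial sets be
given, with $B$ simply connected and the homotopy fibre of $\psi$ $d$-connected.
There is an algorithm that does the following.
\begin{enumerate}
\item If $\dim X\leq 2d+1$, it decides whether the problem has a solution.
\item If $\dim X\leq 2d$ and there is a solution, then $[X,Y]^A_B$ carries the
structure of an abelian group. The algorithm computes its isomorphism type, and
also the element represented by any given diagonal $X\to Y$.
\end{enumerate}
For fixed $d$, the running time is polynomial in the size of the input and
in $|G|$.
\end{theorem}

This contains the main theorem of \cite{CKV}, where in addition the actions on
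$Y$ and $B$ are free and the time bound is for fixed $G$. The group structure is
the same as there.

\subsection*{Equivariant maps and embeddability}

We may take $A=\emptyset$ and $B=\Delta^0$. Then $[X,Y]^A_B$ is the set of
equivariant homotopy classes of continuous equivariant maps $|X|\to|Y|$, so the
theorem of \cite{CKV} on equivariant maps is a special case. As explained there,
it yields a polynomial-time test of embeddability of $k$-dimensional complexes
into $\mathbb R^n$, for fixed $n$ and $k\leq\frac23n-1$.

\subsection*{Earlier work}

The proof in \cite{CKV} constructs a Moore--Postnikov tower of $\psi$. Its
stages are infinite and are handled by an equivariant version of the
polynomial-time effective homology of \cite{KMS,polypost}. A weak H-space
structure is then built on the stages, and homotopy classes are computed from
exact sequences. Vok\v{r}\'{\i}nek \cite{heaps} simplified the second half of
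this argument by using heaps, and outlined a still shorter version based on the
fibrewise suspension. Filakovsk\'y and Vok\v{r}\'{\i}nek computed with the
polycyclic groups of homotopy classes of maps from suspensions \cite{FV}, and
treated non-free actions in \cite{diagrams}. All of these proofs rest on the
algorithmic construction of Postnikov towers. We use none of their results.

\subsection*{Outline of the proof}

Suppose first that $B$ is a point. The alternating words
$y_1y_2^{-1}y_3\cdots y_{2k+1}$ in the simplices of $Y$ form a model of
$\Omega\Sigma Y$, which agrees with $Y$ in the stable range. In each dimension,
they form a coset in a finitely generated free group. By a theorem of Curtis, we
may pass to a nilpotent quotient of bounded class without changing the homotopy
type in this range. A map from $X$ to the resulting Kan complex is a finite
family of elements of nilpotent groups. The requirements that it be simplicial
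and equivariant say that two homomorphisms agree on this family. Such an
equation is solved by linear algebra, one step of a central series at a time.

For general $B$, the alternating words are replaced by paths in a finite graph
made of $Y$ and two copies of $B$. The homotopy fibre of $\psi$ appears only in
the proof of correctness. The algorithm never constructs it.

\subsection*{Tools}

Besides basic simplicial homotopy theory \cite{GJ,May}, we quote four classical
results: the theorems of Magnus, Milnor and Curtis (Theorems~\ref{t:magnus},
\ref{t:milnor} and~\ref{t:curtis}), and the polynomial-time Smith normal form.
The deepest is that of Curtis. It is a connectivity estimate for the lower
central series of a free simplicial group, and involves no algorithm, base space
or group action.

Several ideas are borrowed. Replacing a lifting problem by a problem about paths
in the fibrewise suspension is due to Larmore \cite{Larmore}; see also
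\cite{KW}, and \cite{heaps} for its algorithmic use. The graph of a simplicial
set comes from Kan's loop group \cite{Kan}, as described by Waldhausen
\cite{Waldhausen}. Podkorytov \cite{Podkorytov} used the lower central series of
Milnor's construction to study invariants of stable homotopy classes. The method
for solving equations is a known one in nilpotent groups \cite{RV,MNU}; we prove
the version that we need. Our contribution is the fibration $Q\to B$ of
Definition~\ref{d:Q} and the resulting reduction of the whole problem to such
equations.

\subsection*{Plan of the paper}

Section~\ref{s:groups} contains the algorithm for equations. In
Section~\ref{s:Q} we define $Q$ and state its properties. Theorem~\ref{t:main}
is deduced in Section~\ref{s:classes}, apart from the time bound. The properties
of $Q$ are proved in Section~\ref{s:proof} and the time bound in
Section~\ref{s:poly}.

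\section{Equations in nilpotent groups}\label{s:groups}

\subsection*{Basic setup}

Throughout the paper, $c=4^d$. We write $\gamma_1H=H$ and
$\gamma_{r+1}H=[\gamma_rH,H]$ for the lower central series of a group $H$, and
$\Fr(E)$ for the free group on a set $E$.

For finite $E$, let $R(E)$ be the ring of integer polynomials in non-commuting
variables $e\in E$, modulo all monomials of degree greater than $c$. Let $U(E)$
be the multiplicative group of polynomials with constant term $1$. A commutator
of weight $k$ in $U(E)$ differs from $1$ only in degrees $\geq k$, so $U(E)$ is
nilpotent of class at most $c$.

\begin{theorem}[Magnus; {\cite[Chapter~5]{MKS}}]\label{t:magnus}
The homomorphism $\mu\colon\Fr(E)\to U(E)$ given by $e\mapsto1+e$ has kernel
$\gamma_{c+1}\Fr(E)$.
\end{theorem}

By a \emph{Magnus group} we mean a finite product $U=\prod_iU(E_i)$. It lies in
the graded ring $\prod_iR(E_i)$, and its elements are stored as lists of
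coefficients. A \emph{substitution} $U\to U'$ between Magnus groups is a
homomorphism each of whose components projects onto one factor of $U$ and then
replaces every variable by a variable or by $0$. To give or to compute a coset
$tH\subseteq U$ means to list $t$ and generators $h_1,\ldots,h_m$ of $H$. For
$z\in\Z^m$, we write $h^z=h_1^{z_1}\cdots h_m^{z_m}$.

\subsection*{Solving equations}

\begin{proposition}\label{p:solve}
Let $C$ be a given coset in a Magnus group $U$ and let
$\alpha,\beta\colon U\to U'$ be given substitutions. Then the set
$\{u\in C\mid\alpha u=\beta u\}$ is empty or a coset. There is an algorithm that
decides which is the case and computes the coset.
\end{proposition}

\begin{proof}
Let $W_k\subseteq U$ be the subgroup of those $u$ for which $\alpha u$ and
$\beta u$ agree in degrees less than $k$. Thus $W_1=U$, and we are looking for
$C\cap W_{c+1}$. For $u\in W_k$, let $\delta(u)$ be the degree $k$ part of
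$\alpha u-\beta u$. The identity
\[
\alpha(uv)-\beta(uv)=(\alpha u-\beta u)\,\alpha v+\beta u\,(\alpha v-\beta v)
\]
shows that $\delta$ is a homomorphism from $W_k$ to a free abelian group of
finite rank. Its kernel is $W_{k+1}$.

Suppose that $C\cap W_k=tH$ has been computed, with
$H=\langle h_1,\ldots,h_m\rangle$. Every element of $tH$ has the form $th^zv$
with $z\in\Z^m$ and $v\in[H,H]$. It lies in $W_{k+1}$ if and only if
\begin{equation}\label{e:linear}
\delta(t)+z_1\delta(h_1)+\cdots+z_m\delta(h_m)=0.
\end{equation}
If this linear system has no integer solution, the required set is empty.
Otherwise, compute a solution $z$ and a basis of the lattice of solutions of the
homogeneous system. Then $C\cap W_{k+1}=th^zH'$, where $H'$ is generated by
$[H,H]$ and the elements $h^{z'}$ with $z'$ in that basis. Finally,
$\gamma_jH/\gamma_{j+1}H$ is generated by the left-normed commutators
$[h_{i_1},\ldots,h_{i_j}]$, and $\gamma_{c+1}H=1$. Hence these commutators, for
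$2\leq j\leq c$, generate $[H,H]$. After $c$ such rounds, we are done.
\end{proof}

\begin{corollary}\label{c:quotient}
There is an algorithm that, given subgroups $H_0\trianglelefteq H$ of a Magnus
group $U$ with $H/H_0$ abelian, computes the isomorphism type of $H/H_0$ and the
class in it of any given $u\in H$.
\end{corollary}

\begin{proof}
Let $H=\langle h_1,\ldots,h_m\rangle$. The map $z\mapsto h^zH_0$ is an
epimorphism $\Z^m\to H/H_0$. Embed $\Z^m$ in $U(\{x\})^m$ by
$z\mapsto((1+x)^{z_i})_i$, so that $z$ can be read off the linear terms. The
subgroup
\[
L=\{(u,z)\in H\times\Z^m\mid u\in h^zH_0\}
\]
of $U\times U(\{x\})^m$ is generated by the pairs $(h_i,e_i)$, where the $e_i$
are the unit vectors, and the pairs $(h',0)$, where $h'$ runs through the
generators of $H_0$. Apply Proposition~\ref{p:solve} to the coset $(u^{-1},0)L$
and to the equation saying that the component in $U$ is $1$. This computes
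$\{z\mid h^zH_0=uH_0\}$. For $u=1$, we get the kernel of $\Z^m\to H/H_0$, and
the Smith normal form gives the isomorphism type. For general $u$, we get
coordinates of its class.
\end{proof}

\section{A nilpotent approximation}\label{s:Q}

From now on, $\psi\colon Y\to B$ is as in Theorem~\ref{t:main}. We fix a vertex
$y_0$ of $Y$, put $*=\psi(y_0)$, and use the same symbols for their
degeneracies.

A map is \emph{$k$-connected} if its homotopy fibres are $(k-1)$-connected. This
notion ignores the action of $G$. The pullback of a map along a surjective Kan
fibration has the same homotopy fibres as the map, and hence the same
connectivity.

\subsection*{Two simplicial graphs}

A \emph{simplicial graph} is a simplicial object in directed graphs.
\emph{Paths} in a graph may traverse edges in either direction and are taken up
to cancellation of $ee^{-1}$ and $e^{-1}e$. Read from left to right, a path
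gives an element of the free group on the edges, to which we may apply $\mu$.

Let $V$ be a copy of the set $B_0$. The graph $\Lambda_n$ has the vertex set
$B_n\sqcup V$ and the edge set $B_{n+1}$. An edge $e\in B_{n+1}$ leads from
$d_{n+1}e\in B_n$ to the last vertex of the simplex $e$, regarded as an element
of $V$. For $0\leq i\leq n$, let $d_i$ and $s_i$ act on $B_n$ and $B_{n+1}$ as
they do in $B$, and identically on $V$. The simplicial identities in $B$ show
that $\Lambda$ is a simplicial graph.

The graph $\Gamma_n$ consists of two copies of $\Lambda_n$, distinguished by
superscripts $0$ and $1$, and of one edge from $(\psi y)^0$ to $(\psi y)^1$ for
each $y\in Y_n$. So $\Gamma$ is a simplicial graph with the finite edge sets
\[
E_n=B_{n+1}^0\sqcup Y_n\sqcup B_{n+1}^1.
\]
Let $p\colon\Gamma_n\to\Lambda_n$ identify the two copies and collapse the edges
$y$. We also write $p$ for the substitution $U(E_n)\to U(B_{n+1})$ given by
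$e^0,e^1\mapsto e$ and $y\mapsto0$. Then $p\mu=\mu p$ on paths. The group $G$
acts on both graphs and $p$ is equivariant.

\begin{lemma}\label{l:trees}
The graphs $\Lambda_n$ and $\Gamma_n$ are connected. The $\Gamma_n$ have
spanning trees $\tau_n$ such that $s_i\tau_n\subseteq\tau_{n+1}$ for
$0\leq i\leq n$.
\end{lemma}

\begin{proof}
Choose a spanning tree $T$ of the $1$-skeleton of $B$. In $\Lambda_n$, the edges
$s_nb$, for $b\in B_n$, attach every vertex $b$ to a vertex in $V$. After they
are contracted, the edges $s_0^ne$, for $e\in T$, form a copy of $T$. The two
families together are therefore a spanning tree of $\Lambda_n$. Let $\tau_n$
consist of its two copies and the edge $y_0$. The last claim holds because
$s_is_nb=s_{n+1}s_ib$ and $s_is_0^ne=s_0^{n+1}e$ for $i\leq n$.
\end{proof}

\subsection*{The fibration}

For $b\in B_n$, put
\[
C_b=\{\mu(t)\mid t\text{ is a path in $\Gamma_n$ from $b^0$ to $b^1$}\}
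\subseteq U(E_n).
\]
This is a coset of $\mu(\pi_1(\Gamma_n,b^1))$. A spanning tree provides one path
$t$ and generators of the fundamental group, so $C_b$ can be computed.

\begin{definition}\label{d:Q}
Let $Q$ be the $G$-simplicial set with
\[
Q_n=\{(b,u)\mid b\in B_n,\ u\in C_b,\ pu=1\}.
\]
Faces, degeneracies and elements of $G$ act on $b$ as in $B$, and on $u$ by
substituting for each edge its image. We factor $\psi$ equivariantly as
\[
Y\xrightarrow{\ \varphi\ }Q\xrightarrow{\ q\ }B,\qquad
\varphi(y)=(\psi y,\,1+y),\qquad q(b,u)=b.
\]
\end{definition}

The following theorem is proved in Section~\ref{s:proof}. It makes no reference
to the action of $G$.

\begin{theorem}\label{t:Q}
\begin{enumerate}
\item There are a surjective Kan fibration $\tB\to B$, a $d$-connected
simplicial group $N$ and an isomorphism $\tB\times_BQ\cong\tB\times N$ over
$\tB$. In particular, $q$ is a Kan fibration.
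\item The map $\varphi$ is $(2d+1)$-connected.
\end{enumerate}
\end{theorem}

We use it through a standard lemma, which holds for an arbitrary square
\eqref{e:square}.

\begin{lemma}\label{l:compare}
Suppose that $\psi$ factors equivariantly into a $k$-connected map $Y\to Z$ and
a Kan fibration $Z\to B$. Then $[X,Y]^A_B\to[X,Z]^A_B$ is surjective for
$\dim X\leq k$ and bijective for $\dim X<k$.
\end{lemma}

\begin{proof}
Factor $Y\to Z$ functorially, hence equivariantly, into a weak equivalence
$Y\to Y'$ and a Kan fibration $Y'\to Z$. Then $Y'$ may be used to define
$[X,Y]^A_B$. The fibres of $Y'\to Z$ are $(k-1)$-connected, so this map has the
right lifting property with respect to $\partial\Delta^j\to\Delta^j$ for
$j\leq k$. Now lift a diagonal $X\to Z$ by induction on the skeleta, treating
one simplex in each orbit outside $A$ and extending by equivariance. This is
possible because the action on $X$ is free, and it proves surjectivity. The same
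argument for the pair
$(X\times\Delta^1,\ X\times\partial\Delta^1\cup A\times\Delta^1)$ proves
injectivity.
\end{proof}

\section{Computing diagonals and their homotopy classes}\label{s:classes}

\subsection*{Diagonals as solutions of an equation}

Let $\dim X\leq2d+1$ and consider the Magnus group
\[
U_X=\prod_xU(E_{\dim x}),
\]
where $x$ runs through all simplices of $X$ of dimension at most $2d+1$,
degenerate ones included. We identify a map $x\mapsto(g(x),u_x)$ from $X$ to $Q$
with the element $u=(u_x)$ of $U_X$.

\begin{proposition}\label{p:diagonals}
Let a square \eqref{e:square} be given, with $q\colon Q\to B$ in place of $\psi$
and with $X$ finite of dimension at most $2d+1$. Then its diagonals form either
the empty set or a coset in $U_X$. There is an algorithm that decides which is
the case and computes the coset.
\end{proposition}

\begin{proof}
A simplicial map on $X$ is the same thing as a map of $(2d+1)$-truncated
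simplicial sets. Hence $u\in U_X$ is a diagonal if and only if
\begin{enumerate}
\item[(a)] $u_x\in C_{g(x)}$ for $x\notin A$, and $u_x$ has the prescribed value
for $x\in A$;
\item[(b)] $pu_x=1$, \ $d_iu_x=u_{d_ix}$, \ $s_iu_x=u_{s_ix}$ \ and \
$au_x=u_{ax}$, \ for all $x$, all $a\in G$ and all $i$ for which both sides are
defined.
\end{enumerate}
Condition (a) describes a product of cosets, which is a computable coset in
$U_X$. Condition (b) is a single equation $\alpha u=\beta u$ between
substitutions, whose target has one factor for each equation in the list. Apply
Proposition~\ref{p:solve}.
\end{proof}

\subsection*{The group of homotopy classes}

Now let $\dim X\leq2d$ and suppose that the diagonals $X\to Q$ form a coset
$oH$. The formula $(u,v,w)\mapsto uv^{-1}w$ defines an equivariant simplicial
map $Q\times_BQ\times_BQ\to Q$ over $B$, which sends $(u,u,u)$ to $u$. Therefore
the product
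\[
u\bullet v=uo^{-1}v
\]
of diagonals respects homotopies. It makes $oH$ a group with unit $o$,
isomorphic to $H$ via $u\mapsto o^{-1}u$. Thus $[X,Q]^A_B$ is a quotient group,
\begin{equation}\label{e:quotient}
[X,Q]^A_B\cong H/H_0,
\end{equation}
where $oH_0$ is the set of diagonals homotopic to $o$.

\begin{lemma}\label{l:H0}
Generators of $H_0$ can be computed.
\end{lemma}

\begin{proof}
Since $q$ is a Kan fibration, a diagonal is homotopic to $o$ if and only if it
is the end of a simplicial homotopy starting at $o$. These homotopies are the
diagonals for the pair
\[
(X\times\Delta^1,\ X\times0\cup A\times\Delta^1),
\]
where the maps to $B$ and $Q$ are $g$ and $o$ composed with the projection to
$X$. As $\dim(X\times\Delta^1)\leq2d+1$, Proposition~\ref{p:diagonals} computes
them as a coset $tH'$. Restriction to $X\times1$ is a projection
$r\colon U_{X\times\Delta^1}\to U_X$ onto some of the factors. So
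$oH_0=r(t)\,r(H')$, and $H_0=r(H')$.
\end{proof}

\begin{lemma}\label{l:abelian}
The group $[X,Q]^A_B$ is abelian.
\end{lemma}

\begin{proof}
Put $P=X\times_BQ$, so that $[X,Q]^A_B=[X,P]^A_X$. The diagonal $o$ is a section
of $P\to X$. Let $P\vee_XP\subseteq P\times_XP$ consist of the pairs with at
least one component on this section.

By Theorem~\ref{t:Q}, the pullback of $P$ to $\widetilde X=X\times_B\tB$ is
isomorphic to $\widetilde X\times N$. After a translation in the fibres, the
section $o$ corresponds to the unit of $N$. The inclusion
$P\vee_XP\to P\times_XP$ then pulls back to
$\widetilde X\times(N\vee N)\to\widetilde X\times(N\times N)$. Since $N$ is
$d$-connected, $N\times N$ arises from $N\vee N$, up to homotopy, by attaching
cells of dimension at least $2d+2$. Hence the inclusion is $(2d+1)$-connected.
By Lemma~\ref{l:compare}, the map
\[
[X,P\vee_XP]^A_X\longrightarrow[X,P\times_XP]^A_X
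\]
is bijective. The two maps $P\times_XP\to P$ that send $(u,v)$ to $u\bullet v$
and to $v\bullet u$ both restrict to the fold map on $P\vee_XP$. So they induce
the same map on homotopy classes.
\end{proof}

\begin{remark}
The proof shows that two classes are added by deforming the pair into the
fibrewise wedge and folding. This description is natural in fibrations with a
section and $d$-connected fibres, and it applies to any fibrewise H-space
structure with zero $o$. Our group is therefore the one of \cite{CKV}, for the
same choice of zero.
\end{remark}

\subsection*{Proof of Theorem~\ref{t:main}}

We regard $Q$ as a space under $A$ via $\varphi f$. By Theorem~\ref{t:Q} and
Lemma~\ref{l:compare}, the map $\varphi_*\colon[X,Y]^A_B\to[X,Q]^A_B$ is
surjective for $\dim X\leq2d+1$. So the problem has a solution if and only if
there is a diagonal $X\to Q$, and this is decided by
Proposition~\ref{p:diagonals}.

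For $\dim X\leq2d$, the map $\varphi_*$ is bijective. If there is a solution,
then \eqref{e:quotient} and Lemma~\ref{l:abelian} identify $[X,Y]^A_B$ with the
abelian group $H/H_0$. Proposition~\ref{p:diagonals} and Lemma~\ref{l:H0} give
generators of $H$ and $H_0$, and Corollary~\ref{c:quotient} gives the
isomorphism type. A diagonal $\ell\colon X\to Y$ represents the class of
$o^{-1}u$, where $u_x=1+\ell(x)$, and the same corollary computes this class.
The running time is estimated in Section~\ref{s:poly}. \qed

\section{Connectivity of the approximation}\label{s:proof}

In this section, we prove Theorem~\ref{t:Q}. We need two classical results. For
a pointed simplicial set $\Phi$, let $\Fr[\Phi]$ be the simplicial group that in
degree $n$ is generated by $\Phi_n$, with the only relation that the base point
is $1$.

\begin{theorem}[Milnor \cite{Milnor}]\label{t:milnor}
For connected $\Phi$, the inclusion $\Phi\to\Fr[\Phi]$ is a model of the
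suspension map $\Phi\to\Omega\Sigma\Phi$. By the Freudenthal theorem, it is thus
$(2d+1)$-connected when $\Phi$ is $d$-connected.
\end{theorem}

A simplicial group is \emph{free} if it is free in each degree, with bases that
are mapped into one another by the degeneracies.

\begin{theorem}[Curtis \cite{Curtis}; see also {\cite[Section~1]{IRS}}]
\label{t:curtis}
If $F$ is a connected free simplicial group, then $\gamma_rF$ is
$\lceil\log_2r\rceil$-connected.
\end{theorem}

\subsection*{The path fibration}

Put $\Pi_n=\pi_1(\Lambda_n,*)$, where $*\in B_n$. Let $\tB_n$ be the set of
paths in $\Lambda_n$ from $*$ to a vertex in $B_n$. The simplicial group $\Pi$
acts freely on $\tB$ with quotient $B$. Hence the end point map $\tB\to B$ is a
surjective Kan fibration with fibre $\Pi$. The next lemma is Kan's
\cite{Kan,Waldhausen}; we include a proof in our notation.

\begin{lemma}\label{l:kan}
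The simplicial set $\tB$ is weakly contractible.
\end{lemma}

\begin{proof}
Let $D$ be the simplicial set of edges of $\Lambda$, so that $D_n=B_{n+1}$. Each
fibre of the target map $D\to V$ is contracted by the extra degeneracy
$s_{n+1}$. The universal covers $\widetilde\Lambda_n$ of $(\Lambda_n,*)$ form a
simplicial graph with vertices $\tB\sqcup\widetilde V$ and edges
$\widetilde D=D\times_V\widetilde V$. Since $V$ is discrete,
$\widetilde D\to\widetilde V$ is a disjoint union of product projections with
contractible fibres, hence a weak equivalence. So $\tB$ is weakly equivalent to
the double mapping cylinder of $\tB\leftarrow\widetilde D\to\widetilde V$. This
cylinder is the diagonal of the bisimplicial set $n\mapsto\widetilde\Lambda_n$.
It is weakly contractible because every $\widetilde\Lambda_n$ is a tree.
\end{proof}

It follows that $\pi_0\Pi\cong\pi_1B$ is trivial. It also follows that
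\[
\Phi=\tB\times_BY
\]
is the homotopy fibre of $\psi$, and thus is $d$-connected. Its base point is
$(1,y_0)$, where $1$ is the empty path.

\subsection*{Three simplicial groups}

We put
\[
F=\pi_1(\Gamma,*^0),\qquad K=\ker(p\colon F\to\Pi),\qquad
N=\{u\in\mu(F)\mid pu=1\}.
\]
A path $w$ in $\Lambda_n$ has two copies $w^0$ and $w^1$ in $\Gamma_n$. We
define a simplicial map
\[
\kappa\colon\Phi\to K,\qquad\kappa(w,y)=w^0\,y\,(y_0w^1)^{-1}.
\]

\begin{lemma}\label{l:K}
The map $\kappa$ is $(2d+1)$-connected.
\end{lemma}

\begin{proof}
The group $K_n$ is the fundamental group of the covering of $\Gamma_n$ obtained
by pulling back $\widetilde\Lambda_n$ along $p$. This covering consists of two
copies of the tree $\widetilde\Lambda_n$, joined by one edge for each
$(w,y)\in\Phi_n$. The two trees and the edge $(1,y_0)$ form a spanning tree, and
the loop determined by the edge $(w,y)$ is $\kappa(w,y)$. So $\kappa$ extends to
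an isomorphism $\Fr[\Phi]\cong K$, and Theorem~\ref{t:milnor} applies.
\end{proof}

\begin{lemma}\label{l:N}
The homomorphism $\mu\colon K\to N$ is $(2d+1)$-connected.
\end{lemma}

\begin{proof}
Write $\gamma$ for $\gamma_{c+1}$. Let $\pi$ be the fundamental group of a
connected graph with edge set $E$. Sending each edge to the loop that it
determines with a spanning tree retracts $\Fr(E)$ onto $\pi$. Hence
$\pi\cap\gamma\Fr(E)=\gamma\pi$. By Theorem~\ref{t:magnus}, the kernels of $\mu$
on $F$ and on $\Pi$ are therefore $\gamma F$ and $\gamma\Pi$.

The homomorphism $p\colon F\to\Pi$ has the section $w\mapsto w^0$. Thus
\[
\rho\colon F\to K,\qquad\rho(v)=v\,\bigl(p(v)^0\bigr)^{-1},
\]
is a retraction of simplicial sets. If $\mu(v)\in N$, then $p(v)\in\gamma\Pi$,
and so $\mu\rho(v)=\mu(v)$. This shows that $\mu\colon K\to N$ is surjective,
hence a Kan fibration. Its fibre is $K\cap\gamma F$, and $\rho$ retracts
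$\gamma F$ onto this fibre. It remains to show that $\gamma F$ is
$2d$-connected. As $c+1>2^{2d}$, this follows from Theorem~\ref{t:curtis} once
we know that $F$ is connected and free.

The map $(\rho,p)\colon F\to K\times\Pi$ is an isomorphism of simplicial sets.
We have seen that $\Pi$ is connected, and $K$ is connected by Lemma~\ref{l:K}.
So $F$ is connected.

As a basis of $F_n$, take the loops determined by the edges outside the tree
$\tau_n$ of Lemma~\ref{l:trees}. A degeneracy $s_i$ embeds $\Gamma_n$ in
$\Gamma_{n+1}$ and $\tau_n$ in $\tau_{n+1}$. If $e\notin\tau_n$, then
$s_ie\notin\tau_{n+1}$, since otherwise $\tau_{n+1}$ would contain a cycle. So
$s_i$ maps the basis loop of $e$ to the basis loop of $s_ie$, and $F$ is free.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:Q}}

By the last two lemmas, $\mu\kappa\colon\Phi\to N$ is $(2d+1)$-connected. In
particular, $N$ is $d$-connected.

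Let $w\in\tB_n$ end at $b$. The formula $t\mapsto w^0\,t\,(y_0w^1)^{-1}$ is a
bijection from the set of paths from $b^0$ to $b^1$ onto $F_n$. Consequently,
\[
u\longmapsto\theta(w,u)=\mu(w^0)\,u\,\mu(y_0w^1)^{-1}
\]
is a bijection $C_b\to\mu(F_n)$. Since $p\theta(w,u)=\mu(w)\,pu\,\mu(w)^{-1}$,
it restricts to a bijection from $\{u\in C_b\mid pu=1\}$ onto $N_n$. The formula
commutes with faces and degeneracies, so $(w,u)\mapsto(w,\theta(w,u))$ is an
isomorphism $\tB\times_BQ\cong\tB\times N$ over $\tB$. The simplicial group $N$
is a Kan complex and every simplex of $B$ lifts to $\tB$. Hence $q$ is a Kan
fibration, and the first part is proved.

The pullback of $\varphi$ along the surjective Kan fibration $\tB\times_BQ\to Q$
is the map
\[
\Phi\longrightarrow\tB\times_BQ\cong\tB\times N,\qquad
(w,y)\longmapsto(w,\mu\kappa(w,y)).
\]
It is $(2d+1)$-connected, because $\mu\kappa$ is and $\tB$ is weakly
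contractible. Therefore $\varphi$ is $(2d+1)$-connected too. \qed

\section{Polynomiality}\label{s:poly}

Fix $d$, and with it $c$. The algorithm uses only simplices of dimension at most
$2d+2$. A non-degenerate simplex has at most $2^n$ degeneracies in dimension
$n$. So the graphs $\Gamma_n$ and the lists of equations in
Proposition~\ref{p:diagonals} have size polynomial in the size of the input and
in $|G|$. An element of $U(E)$ has at most $(|E|+1)^c$ coefficients.

Next, consider arithmetic in a Magnus group. If $m$ elements have coefficients
of absolute value at most $M$, then their product has coefficients of absolute
value at most $(mM)^c$. Indeed, a monomial of degree $j\leq c$ can be cut into
$m$ consecutive, possibly empty, pieces in at most $m^j$ ways, and at most $j$
of the pieces are non-empty. Moreover,
\[
h^k=\sum_{j=0}^c\binom kj(h-1)^j\qquad\text{for every }k\in\Z.
\]
Thus products of lists of elements, and powers with exponents written in binary,
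are computable in polynomial time. This applies in particular to the cosets
$C_b$, which are described by paths of length $O(|E_n|)$.

The Smith normal form of an integer matrix, together with the transformation
matrices, is computable in polynomial time \cite{KB}. So is the solution of the
system \eqref{e:linear}. One round in the proof of Proposition~\ref{p:solve}
replaces $m$ generators by at most $m+m^2+\cdots+m^c$ generators. It therefore
takes time polynomial in the size of its own input.

Each application of Proposition~\ref{p:solve} has $c$ rounds, and there are at
most four applications: for the diagonals, for the homotopies, for the relations
of $H/H_0$, and for the class of a given diagonal. The whole algorithm is thus a
composition of a bounded number of polynomial-time steps. This completes the
proof of Theorem~\ref{t:main}. The degree of the resulting polynomial grows
quickly with $d$, and we make no claim of practical efficiency.

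\end{document}
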